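\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amsmath,amsthm,amssymb,enumerate}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mA}{\mathsf{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\CRT}{\mathcal{T}_{\mathsf{e}}}
\newcommand{\convdis}{\xrightarrow{(d)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A Short Proof of the Scaling Limit of Random P\'olya Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A P\'olya tree is an isomorphism class of rooted trees. Panagiotou and Stufler showed that large uniform P\'olya trees with outdegrees in an arbitrary prescribed set have the Continuum Random Tree as their Gromov--Hausdorff scaling limit. We give a simpler proof. Given its outdegrees, the subtree fixed by a random automorphism is a uniform labelled tree, and a single sixth-moment bound shows that the invariance principle of Broutin and Marckert applies to it. The proof uses no Boltzmann samplers, cycle index sums, singularity analysis or asymptotic enumeration.
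\end{abstract}

\maketitle

\section{Introduction and main result}

The graph distance turns a finite rooted tree into a pointed metric space, and one may ask what this space looks like when the tree is large and random. Aldous \cite{Al3} answered this for size-conditioned critical Galton--Watson trees with finite nonzero variance: after rescaling, they converge to the Continuum Random Tree (CRT) $\CRT$. He conjectured the same for \emph{P\'olya trees}, the isomorphism classes of rooted trees \cite[p.~55]{Al2}. The obstacle is that the number of labellings of a tree depends on its automorphism group, so results on labelled trees do not carry over directly.

Our purpose is to give a short proof of the following theorem of Panagiotou and Stufler \cite[Thm.~1.1]{PS}.

\begin{theorem}\label{te:main}
Suppose that $\Omega\subset\N_0$ contains $0$ and some integer $\ell\ge2$. Choose $\mA_n$ uniformly among the $n$-vertex P\'olya trees all of whose outdegrees lie in $\Omega$. For a constant $c_\Omega>0$, given in \eqref{eq:const} below, we have
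\[
(\mA_n,\,c_\Omega n^{-1/2}d_{\mA_n})\convdis(\CRT,d_{\CRT})
\]
in the pointed Gromov--Hausdorff topology, as $n\to\infty$ with $n\equiv1 \pmod{\gcd(\Omega)}$.
\end{theorem}

Marckert and Miermont \cite{MM} proved the case $\Omega=\{0,2\}$. Haas and Miermont \cite{HM} treated $\N_0$, $\{0,d\}$ and $\{0,\dots,d\}$ through Markov branching trees. The proof for general $\Omega$ in \cite{PS} finds a large subtree of $\mA_n$, which we call the \emph{core}, with only small forests attached to it. Besides Aldous' theorem, that proof uses cycle index sums, a recursive Boltzmann sampler, the asymptotic enumeration theorem of Bell, Burris and Yeats \cite{BBY}, a moderate deviation inequality, and moment bounds for the diameter of Galton--Watson trees \cite{ADJ}. The same paper gives tail bounds for the height and width, which we do not revisit.

The core has been studied further since then. Gittenberger, Jin and Wallner \cite{GJW} analysed the decomposition by analytic combinatorics and interpreted it through automorphisms. Stufler \cite{St18} extended the scaling limit to unlabelled enriched trees by a size-biasing argument. Tree--automorphism pairs also underlie the sampling algorithms of Bartholdi and Diaconis \cite{BD}, who count them by an extension of Cayley's formula, and of Fusy and Pivoteau \cite{FP}. For $\Omega=\N_0$, a version of our formula \eqref{eq:law} appears in Stufler's exact sampler \cite{St26}.

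\subsection*{Methods}
From \cite{PS} we take the core, the random variables $\xi$ and $\zeta$ below, and the idea of paying a polynomial factor for conditioning on the size. The main change is that we never compare the core with a Galton--Watson tree. We condition on its outdegrees and on the sizes of the attached forests, after which it is exactly a uniform tree with prescribed outdegrees. The theorem of Broutin and Marckert \cite{BM} on such trees then takes the place of Aldous' theorem, which they derived from it by a similar conditioning. Their theorem involves no symmetries, and it needs only a law of large numbers as input. We obtain that law from Cayley's formula, one application of the classical local limit theorem, and a sixth moment. The same law of large numbers gives the size of the core and bounds the attached forests.

This conditioning also deals with the dependence between the core and the forests. For general $\Omega$, the core given its size is not the conditioned Galton--Watson tree with which the preprint version of \cite{PS} identifies it; see Remark~\ref{re:dep}.

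\subsection*{Outline}
Section~\ref{sec:limit} states the two limit theorems that we quote, and Section~\ref{sec:comb} recalls two counting facts. In Section~\ref{sec:polya} we determine the law of the core. Section~\ref{sec:proof} contains the law of large numbers and the proof of Theorem~\ref{te:main}.

\section{Two limit theorems}\label{sec:limit}

\subsection{Trees with prescribed outdegrees}
We write $\CRT$ for the rooted real tree coded by a standard Brownian excursion of duration one, and $d_{\mathrm{GH}}$ for the pointed Gromov--Hausdorff distance; see \cite{LG}. For a rooted tree $T$ and $\alpha>0$, the symbol $\alpha T$ denotes its vertex set with the graph distance multiplied by $\alpha$. We set $[m]=\{1,\dots,m\}$.

\begin{theorem}[{\cite[Thms.~1 and 3]{BM}}]\label{te:BM}
Let $\xi$ be an $\N_0$-valued random variable with mean $1$ and variance $\sigma^2\in(0,\infty)$. Consider a sequence of deterministic lists $(d_1,\dots,d_m)$ of nonnegative integers with $\sum_i d_i=m-1$, along which $m\to\infty$ and
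\[
\frac{\#\{i:d_i=j\}}{m}\to\Prob(\xi=j)\ \text{ for all } j\ge0,\qquad
\frac1m\sum_{i}d_i^2\to\E[\xi^2],\qquad
\frac{\max_i d_i}{\sqrt m}\to0 .
\]
Let $T$ be uniform among the rooted trees on $[m]$ in which each vertex $i$ has $d_i$ children. Then $\frac{\sigma}{2\sqrt m}\,T\convdis\CRT$ with respect to $d_{\mathrm{GH}}$.
\end{theorem}

In \cite{BM} this is stated for uniform plane trees with given outdegree counts. The two versions are equivalent. Indeed, each such plane tree has the same number of labellings in which vertex $i$ has outdegree $d_i$ for all $i$, and each labelled tree has $\prod_i d_i!$ plane orderings. The convergence holds for pointed spaces because it is proved for contour functions.

\subsection{The local limit theorem}
We need the following textbook result \cite[Thm.~22.1]{BR}.

\begin{theorem}\label{te:LLT}
Let $Y$ be a random vector in $\Z^2$ with finite second moments and $\Prob(Y=0)>0$, whose support generates a subgroup $\Lambda\subset\Z^2$ of finite index. Let $S_m$ be a sum of $m$ independent copies of $Y$, and let $\varphi$ be the centred Gaussian density with the covariance matrix of $Y$. Then, as $m\to\infty$,
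\[
\sup_{x\in\Lambda}\Big|\,m\,\Prob(S_m=x)-[\Z^2:\Lambda]\,\varphi\Big(\frac{x-m\E[Y]}{\sqrt m}\Big)\Big|\to0 .
\]
\end{theorem}

\section{Combinatorial preliminaries}\label{sec:comb}

\subsection{Symmetries}
Call a rooted tree \emph{admissible} if all its outdegrees lie in $\Omega$. Let $a_n$ be the number of admissible P\'olya trees with $n$ vertices, and let $A(z)=\sum_{n\ge1}a_nz^n$. A \emph{symmetry} on a finite set is a pair $(T,g)$, where $T$ is an admissible tree on that set and $g$ is an automorphism of $T$. Automorphisms of rooted trees and forests are required to map roots to roots.

The isomorphism class of an $n$-vertex tree $T$ has $n!/|\mathrm{Aut}(T)|$ members with vertex set $[n]$, and so it accounts for exactly $n!$ symmetries. Hence $A(z)$ is the exponential generating series of symmetries. Moreover, we may take $\mA_n$ to be the tree of a uniformly chosen symmetry on $[n]$, and we do so from now on.

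\subsection{Cayley's formula}
If $d_1,\dots,d_m\in\N_0$ sum to $m-1$, then the number of rooted trees on $[m]$ in which each vertex $i$ has $d_i$ children is
\begin{equation}\label{eq:cayley}
\frac{(m-1)!}{d_1!\cdots d_m!};
\end{equation}
see \cite[Thm.~5.3.4]{Sta}.

\section{Random P\'olya trees}\label{sec:polya}

\subsection{Decomposition of a symmetry}
If an automorphism fixes a vertex, then it fixes the parent of that vertex. The fixed vertices of a symmetry therefore form a subtree containing the root. This subtree is the \emph{core}. For a core vertex $v$, let $F(v)$ be the forest formed by the non-fixed children of $v$ and their descendants. The automorphism maps $F(v)$ to itself without fixed points. We say that $v$ has \emph{type} $(d,k)$ if it has $d$ children in the core and $F(v)$ has $k$ vertices.

A \emph{$d$-decoration} is a possibly empty forest of admissible trees together with a fixed-point-free automorphism, such that $d$ plus the number of trees in the forest belongs to $\Omega$. To give a symmetry is then to give a rooted tree (the core) and a $d$-decoration for each of its vertices of outdegree $d$, all on disjoint vertex sets. Let $b(d,k)$ be the number of $d$-decorations on $[k]$, and put
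\[
w(d,k)=\frac{b(d,k)}{d!\,k!},\qquad W(z,u)=\sum_{d,k\ge0}w(d,k)\,z^{k+1}u^d .
\]
The empty forest, and $\ell$ isolated vertices permuted cyclically, show that
\begin{equation}\label{eq:support}
w(d,0)=1/d!\quad\text{for all }d\in\Omega,\qquad w(0,\ell)>0 .
\end{equation}
A symmetry also splits into its root, a $d$-decoration, and an unordered set of $d$ symmetries, one at each fixed child of the root. The product rule for exponential generating series gives
\begin{equation}\label{eq:fix}
A(z)=W(z,A(z)).
\end{equation}

\subsection{Enumerative properties}
Let $\rho$ be the radius of convergence of $A$, and let $\tau=A(\rho)$. The following facts are classical (compare \cite{BBY,PS}), and they have short real-variable proofs.

\begin{proposition}\label{pro:crit}
\begin{enumerate}[i)]
\item We have $0<\rho<1$ and $0<\tau=W(\rho,\tau)<\infty$.
\item We have $W(z,u)<\infty$ for all $0<z<\sqrt\rho$ and $u>0$.
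\item We have $\partial_uW(\rho,\tau)=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
i) Comparison with plane trees gives $a_n\le4^n$, so $\rho>0$. There are infinitely many admissible P\'olya trees, so $A(1)=\infty$ and $\rho\le1$. For $0<z<\rho$, equations \eqref{eq:support} and \eqref{eq:fix} give $A(z)\ge zA(z)^\ell/\ell!$, that is, $A(z)^{\ell-1}\le\ell!/z$. Letting $z\uparrow\rho$ shows that $\tau<\infty$, and hence $\rho\ne1$. The same limit in \eqref{eq:fix} gives $\tau=W(\rho,\tau)$.

ii) In a decoration, every tree of the forest is isomorphic to another one, since otherwise its root would be fixed. As in Section~\ref{sec:comb}, an isomorphism class of forests accounts for at most $k!$ of the $d$-decorations on $[k]$. So $b(d,k)/k!$ is at most the number of multisets of admissible P\'olya trees with $k$ vertices in total and no multiplicity equal to one. With $t$ ranging over admissible P\'olya trees, we get
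\[
W(z,u)\le ze^u\prod_t\big(1+z^{2|t|}+z^{3|t|}+\cdots\big)\le z\exp\Big(u+\frac{A(z^2)}{1-z}\Big)<\infty .
\]

iii) Suppose not. Then $u\mapsto W(\rho,u)-u$ vanishes at $\tau$ with nonzero derivative, so it is negative at some $u>0$. Since $\rho<\sqrt\rho$, part ii) and continuity yield $z>\rho$ with $W(z,u)<u$. Put $A_j=\sum_{n\le j}a_nz^n$, so that $A_0=0$. The $n$-th coefficient on the right of \eqref{eq:fix} involves only $a_1,\dots,a_{n-1}$, and thus $A_{j+1}\le W(z,A_j)$. By induction $A_j\le u$ for all $j$. Hence $A(z)<\infty$, which contradicts $z>\rho$.
\end{proof}

By i), we may define a random vector $Y=(\xi,\zeta)$ by
\[
\Prob\big(Y=(d,k)\big)=w(d,k)\,\rho^{k+1}\tau^{d-1},\qquad d,k\ge0 .
\]
By ii), $W$ is finite at a point with $z>\rho$ and $u>\tau$, so all moments of $Y$ are finite. Part iii) says that $\E[\xi]=1$. The variance $\sigma^2$ of $\xi$ is positive because $\Prob(\xi=0)>0$. We set
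\begin{equation}\label{eq:const}
\mu=1+\E[\zeta],\qquad c_\Omega=\frac{\sigma\sqrt\mu}{2}.
\end{equation}
Let $Y_1,Y_2,\dots$ be independent copies of $Y$, and let $S_m=Y_1+\dots+Y_m$.

\subsection{The law of the core}
Suppose that $a_n>0$. Let $\cT_n$ be the core of the uniform symmetry on $[n]$, and let $M$ be its number of vertices. Rename these vertices $1,\dots,M$ in increasing order, and let $X_i=(D_i,K_i)$ be the type of vertex $i$. Counting the edges of the core and the vertices outside it, we see that
\begin{equation}\label{eq:sum}
X_1+\dots+X_M=(M-1,\,n-M).
\end{equation}

\begin{lemma}\label{le:law}
Given $X=(X_1,\dots,X_M)$, the core $\cT_n$ is uniform among the rooted trees on $[M]$ with outdegrees $D_1,\dots,D_M$. Moreover, if $x_1,\dots,x_m\in\N_0^2$ sum to $(m-1,n-m)$, then
\begin{equation}\label{eq:law}
\Prob\big(X=(x_1,\dots,x_m)\big)=\frac{1}{mZ_n}\prod_{i=1}^m\Prob(Y=x_i),\qquad\text{where } Z_n=\frac{a_n\rho^n}{\tau}.
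\end{equation}
\end{lemma}

\begin{proof}
Write $x_i=(d_i,k_i)$, and fix a rooted tree $t$ on $[m]$ with outdegrees $d_1,\dots,d_m$. To build a symmetry with core $t$ and these types, we distribute the $n$ labels among the core and the $m$ forests, and then we choose the decorations. This can be done in
\[
\frac{n!}{m!\,k_1!\cdots k_m!}\prod_{i=1}^m b(d_i,k_i)
\]
ways. The number does not depend on $t$, which proves the first claim. Multiplying it by \eqref{eq:cayley} and dividing by $n!\,a_n$, we find that the left side of \eqref{eq:law} equals $(ma_n)^{-1}\prod_iw(d_i,k_i)$. Finally, $\prod_i\Prob(Y=x_i)=\rho^n\tau^{-1}\prod_iw(d_i,k_i)$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\emph{Throughout this section $q=\gcd(\Omega)$, and $n\equiv1\pmod q$ is large. In particular, $n-1$ is a sum of elements of $\Omega$, so that $a_n>0$.}

\medskip

We first bound the normalising constant in \eqref{eq:law}. Since any polynomial bound will do, we only look at one value of $m$.

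\begin{lemma}\label{le:lower}
There is a constant $c>0$ such that $Z_n\ge cn^{-2}$.
\end{lemma}

\begin{proof}
By \eqref{eq:support}, the support of $Y$ contains $(0,0)$, $(0,\ell)$ and $(d,0)$ for every $d\in\Omega$. So the group $\Lambda$ that it generates contains $q\Z\times\ell\Z$. Choose $m\equiv n\pmod\ell$ with $|m-n/\mu|\le\ell$, and put $x=(m-1,n-m)$. As $q$ divides $\ell$, we have $m\equiv1\pmod q$, and hence $x\in\Lambda$. The vector $x-m\E[Y]=(-1,n-\mu m)$ stays bounded, so Theorem~\ref{te:LLT} gives $\Prob(S_m=x)\ge c'/m$ for a constant $c'>0$. Summing \eqref{eq:law} over all lists of length $m$, we obtain
\[
1\ge\Prob(M=m)=\frac{\Prob(S_m=x)}{mZ_n}\ge\frac{c'}{m^2Z_n}.\qedhere
\]
\end{proof}

\begin{lemma}\label{le:lln}
If $f:\N_0^2\to\mathbb{R}$ grows at most polynomially, then
\[
\frac1n\sum_{i=1}^Mf(X_i)\to\frac{\E[f(Y)]}{\mu}\qquad\text{in probability.}
\]
\end{lemma}

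\begin{proof}
Put $h(d,k)=f(d,k)-(1+k)\,\E[f(Y)]/\mu$. Then $h(Y)$ is centred and has a finite sixth moment. In the expansion of $\E[(\sum_{i\le m}h(Y_i))^6]$, only the terms with at most three distinct indices can be nonzero. This expectation is therefore at most $Cm^3$ for a constant $C$. We now apply \eqref{eq:law}, drop the constraint on the sum of the $x_i$, and use Lemma~\ref{le:lower}:
\[
\E\Big[\Big(\sum_{i=1}^Mh(X_i)\Big)^6\Big]
\le\sum_{m=1}^n\frac1{mZ_n}\,\E\Big[\Big(\sum_{i=1}^mh(Y_i)\Big)^6\Big]
\le\frac{Cn^3}{Z_n}=O(n^5).
\]
By Markov's inequality, $n^{-1}\sum_ih(X_i)\to0$ in probability. This is the claim, because $\sum_i(1+K_i)=n$ by \eqref{eq:sum}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{te:main}]
We apply Lemma~\ref{le:lln} with $f(d,k)$ equal to $1$, $\mathbf 1_{\{d=j\}}$, $d^2$ and $(d+k)^3$. This gives, in probability and for each $j\ge0$,
\begin{equation}\label{eq:four}
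\frac Mn\to\frac1\mu,\qquad
\frac{\#\{i:D_i=j\}}{M}\to\Prob(\xi=j),\qquad
\frac1M\sum_iD_i^2\to\E[\xi^2],\qquad
\frac{\max_i(D_i+K_i)}{\sqrt n}\to0 .
\end{equation}
For the last limit we used that $n^{-3/2}\max_i(D_i+K_i)^3\le n^{-3/2}\sum_i(D_i+K_i)^3\to0$.

Realise the symmetries for all $n$ on one probability space. There are countably many limits in \eqref{eq:four}, so every subsequence has a further subsequence along which they all hold almost surely. Along it, almost every realisation of the types satisfies the hypotheses of Theorem~\ref{te:BM}, and also $\sigma/(2\sqrt M)\sim c_\Omega n^{-1/2}$. By the first part of Lemma~\ref{le:law}, every bounded $d_{\mathrm{GH}}$-continuous function $G$ then satisfies
\[
\E\big[G(c_\Omega n^{-1/2}\cT_n)\,\big|\,X\big]\to\E[G(\CRT)]\qquad\text{almost surely.}
\]
We take expectations, using bounded convergence. As the initial subsequence was arbitrary, it follows that $c_\Omega n^{-1/2}\cT_n\convdis\CRT$.

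Finally, $\cT_n$ is a subtree of $\mA_n$ with the same root, and every vertex of $\mA_n$ lies within distance $\max_iK_i$ of it. By \eqref{eq:four},
\[
d_{\mathrm{GH}}\big(c_\Omega n^{-1/2}\mA_n,\;c_\Omega n^{-1/2}\cT_n\big)\le c_\Omega n^{-1/2}\max_iK_i\to0
\]
in probability. Hence $c_\Omega n^{-1/2}\mA_n\convdis\CRT$.
\end{proof}

\begin{remark}\label{re:dep}
The preprint version of \cite{PS} uses that $\cT_n$, given $M=m$, is a $\xi$-Galton--Watson tree conditioned on having $m$ vertices. This is true when $\xi$ and $\zeta$ are independent, as for $\Omega=\N_0$. In general, however, the conditional law depends on $n$. Take $\Omega=\{0,1,2\}$ and condition on $M=3$. If $n=3$, the core has height two with probability $2/3$. If $n=5$, two swapped leaves hang from a leaf of the core, and that probability is $1/2$. Conditioning on all the types avoids this issue, and it leads to the same expression \eqref{eq:const} for $c_\Omega$ as in \cite{PS}.
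\end{remark}

\end{document}
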